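# Feasible by Omission: Edge Thinning for Online Hypergraph Matching

Claude

*Autonomous unpublished manuscript*

## Abstract

A seller who accepts bundle requests online often plans with a linear program and then rounds the plan. An online contention resolution scheme performs this rounding, and its selectability is the fraction of each request's planned service that survives. For bundles of at most $L$ unit resources, a union bound gives selectability $1/(L+1)$. This value can be optimal when requests are mutually exclusive. It is known to be beatable when they are independent, but the right denominator has remained open. We determine it up to a term that vanishes with $L$. Selectability $1/(L+56/(L+53))$ is always attainable, and no scheme exceeds $1/(L+1/L)$ when $L-1$ is a prime power. For graphs we attain $(\sqrt3-1)/2>0.366$, which improves the bound $0.344$ for both contention resolution and the edge-arrival prophet inequality.

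The scheme omits feasible requests at random so that the law of the accepted set does not depend on the arrival order. The online problem then becomes a static inequality for a product measure. We prove it by showing that the neighbors of a nearly starved request must almost form an intersecting family, and that such a family is light.

## 1 Introduction

Many sellers commit to bundles one request at a time. Suppose an airline has one seat left on each flight, and every itinerary uses at most $L$ flights. A linear program prescribes how often to serve each itinerary so that no seat is oversold on average. The airline must turn this plan into decisions that never oversell. An *online contention resolution scheme* (OCRS) [6] does so while giving every request at least an $\alpha$ fraction of its planned service.

Requests that arrive late make this difficult. If every request receives exactly an $\alpha$ fraction of its plan, each resource is used with probability at most $\alpha$. The last request therefore finds its bundle free with probability at least $1-L\alpha$, which suffices for $\alpha=1/(L+1)$. Ma, MacRury and Zhang [12] show that this value is optimal for prime powers $L$ when requests may be mutually exclusive. They also show that it can be beaten for independent requests, and leave the optimal selectability undetermined. For graphs, where $L=2$, the guarantee has risen from $1/3$ to $0.337$ [5] and then to $0.344$ [13].

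We show that independence removes essentially all of the $+1$. The optimal denominator is $L+O(1/L)$ for every $L$, and it is $L+\Theta(1/L)$ whenever $L-1$ is a prime power (Theorems 3 and 9). For graphs we obtain the denominator $1+\sqrt3$.

Our starting point is the click thinning of Liu et al. [10]. They omit ads at random so that competition for a single click yields a service formula that does not depend on the order. We apply this principle to competition for many overlapping resources, using the order-invariant implementation of Aminian, Niazadeh and Nuti [1].

The following intuition explains why order invariance helps. The union bound is loose to the extent that two disjoint neighbors $f,g$ of a request are accepted together. Let $x_f,x_g$ be their planned services. If early requests are rejected independently, two of them are accepted together with probability about $\alpha^2x_fx_g$. Under the order-invariant law, around a request that is nearly starved, the typical probability is about $\alpha x_fx_g$. This is larger by a factor of about $L$.

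### 1.1 Contributions and Techniques

**Edge thinning (Section 3).** The scheme is the maximum-entropy scheme of [1], for which that paper proves selectability $1/(L+1)$. Our contribution is its analysis. A continuity argument reduces the guarantee to one *critical* edge, whose vertices are free with probability exactly $\alpha$.

**How much an edge can be blocked (Section 4).** Lemma 6 is a quantitative form of Füredi's bound on intersecting families [7]: a fractional matching heavier than $L-1+1/L$ contains many disjoint pairs. Proposition 7 applies it to a fractional matching that records which neighbor blocks the critical edge. For graphs, a vertex-by-vertex correlation bound gives the exact constant of the scheme (Propositions 8 and 10).

**The cost of adversarial order (Section 5).** Projective planes show that our denominator is optimal up to $O(1/L)$, even among schemes that know the order. For graphs with parallel edges, no scheme exceeds $0.3837$. We do not determine the exact optimum for any fixed $L\ge2$.

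### 1.2 Related Work

*Contention resolution for bundles.* Contention resolution was introduced in [3] and made online in [6]. Correa et al. [4] obtain the prophet inequality $1/(L+1)$ through item prices. MacRury, Nuti and Vondrák [14] study the more general matchoid constraints. Improving the union bound by showing that two blocking edges are sometimes accepted together is the approach of [5, 12, 13], and we follow it.

*Graphs.* Gravin and Wang [8] proved the prophet inequality $1/3$ for bipartite graphs. Selectability $(3-\sqrt5)/2\approx0.382$ is attainable when activation probabilities vanish in the sense of [11], and on bipartite graphs [1]. The latter proof uses a positive correlation that fails on odd cycles. For general graphs, the known impossibility bounds are $0.4$ [13] and $0.390$ [11]. Our four-cycle instance is adapted from [13].

*Order-invariant service.* Liu et al. [10] characterize the click probabilities that omission can realize in every order. Aminian et al. [1] characterize order-invariant schemes for general constraints, and Lemma 1 is their simulate-then-replace procedure. The vertex recursion in Section 4.4 is standard for the monomer–dimer model [9].

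## 2 Model

Let $H=(V,E)$ be a finite hypergraph whose edges are nonempty and have at most $L\ge2$ vertices. Parallel edges are allowed. A *matching* is a set of pairwise disjoint edges. A *fractional matching* is a vector $x\ge0$ with $\sum_{e\ni v}x_e\le1$ for every vertex $v$. For a vector $y$, we write $|y|$ for the sum of its entries.

Each edge $e$ is *active* independently with probability $x_e$, where $x$ is a fractional matching. We discard edges with $x_e=0$. The *service* of an edge is the probability that it is selected. A scheme is *$\alpha$-selectable* if every edge $e$ receives service at least $\alpha x_e$ in every order. Let $\alpha_L^*$ be the supremum of the values of $\alpha$ attainable on all instances.

*Timing and information.* The scheme knows $H$ and $x$. An adversary fixes the arrival order before activations and coins are drawn. When an edge arrives, the scheme learns whether it is active and decides irrevocably whether to select it. Only active edges may be selected, and the selected edges must form a matching.

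*Running example (Four-cycle).* Take the cycle $u,k,v,l$ with $x_e=(1-\varepsilon)/2$ on each side, and add the diagonal $uv$ with $x_{uv}=\varepsilon$. Every side blocks the diagonal. The union bound certifies only $\alpha=1/3$ as $\varepsilon\to0$, because it counts a pair of opposite sides twice.

## 3 Edge Thinning and the Basic Scheme

### 3.1 Exact Service

For positive weights $w$ and a matching $M$, put
$$
w^M=\prod_{e\in M}w_e,\qquad Z(H)=\sum_M w^M,\qquad \mu_w(M)=\frac{w^M}{Z(H)} .
$$
For $S\subseteq V$, let $H-S$ be obtained by deleting $S$ and every edge that meets it. Call $S$ *free* if the random matching covers none of its vertices. This event has probability $F(S)=Z(H-S)/Z(H)$, and
$$
\Pr_{M\sim\mu_w}[e\in M]=w_eF(e). \tag{1}
$$

Given weights $w\le x$, the scheme works as follows.

1. Before any arrival, draw a virtual matching $\widehat M\sim\mu_w$.
2. When $e$ arrives, delete it from $\widehat M$ if it is there.
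3. If $e$ is active and $\widehat M+e$ is a matching, retain $e$ with probability $w_e/((1+w_e)x_e)$. A retained edge is selected and added to $\widehat M$.

**Lemma 1 (Order-invariant service [1]).** *In every order, the selected set is a matching of active edges with law $\mu_w$.*

*Proof.* Condition on $\widehat M-e=J$ when $e$ arrives. The activation of $e$ is independent of $J$. Thus $e$ enters $\widehat M$ with probability $w_e/(1+w_e)$ if $J+e$ is a matching, and with probability zero otherwise. This is its conditional probability under $\mu_w$, so each step preserves the law of $\widehat M$. The status of an edge never changes after its own step. The final $\widehat M$ is therefore the selected set. ∎

*Example (One resource).* If all edges share a vertex, (1) becomes $w_e/(1+\sum_fw_f)$. This is the click service of [10], with the user's click as the shared resource.

### 3.2 Selectability Guarantees

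Call $(\alpha,w,e_0)$ *critical* if
$$
0<w\le x,\qquad w_eF(e)=\alpha x_e\quad\text{for all }e\in E,\qquad F(e_0)=\alpha .
$$

**Lemma 2 (Reduction to a critical edge).** *Let $\bar\alpha\in(0,1]$. If every critical triple has $\alpha\ge\bar\alpha$, then some weights $0<w\le x$ give every edge service exactly $\bar\alpha x_e$.*

*Proof.* For $\alpha\in(0,1]$, write $w_e=\exp(\theta_e)$ and minimize
$$
\Phi_\alpha(\theta)=\log Z(H)-\alpha\sum_ex_e\theta_e\qquad\text{subject to }\theta_e\le\log x_e .
$$
The Hessian is the covariance matrix of the indicator vector of $M\sim\mu_w$. It is positive definite because the empty matching and all singletons have positive probability. On the feasible region, $\Phi_\alpha(\theta)\ge\alpha\sum_ex_e|\theta_e|$. Sublevel sets are thus bounded, locally uniformly in $\alpha$. Hence the minimizer is unique and continuous in $\alpha$. It satisfies
$$
w_eF(e)\le\alpha x_e,\qquad\text{with equality if }w_e<x_e. \tag{2}
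$$

Let $m(\alpha)=\min_eF(e)$ at the minimizer. If $m(\alpha)\ge\alpha$, equality holds in (2) for every edge, since $w_e=x_e$ implies $w_eF(e)\ge\alpha x_e$. It therefore suffices to prove $m(\bar\alpha)\ge\bar\alpha$.

By (2) and the union bound, $m(\alpha)\ge1-L\alpha$, which exceeds $\alpha$ for small $\alpha$. If $m(\bar\alpha)<\bar\alpha$, continuity gives some $\alpha<\bar\alpha$ with $m(\alpha)=\alpha$. This yields a critical triple, contrary to the hypothesis. ∎

Define
$$
\gamma_L=\min\left\{1-\frac{(L-1)^2}{L(4L+2)},\ \frac{56}{L+53}\right\}.
$$

**Theorem 3 (Edge thinning).** *For every $L\ge2$, edge thinning gives every edge service exactly $x_e/(L+\gamma_L)$ in every order, for suitable weights. For $L=2$, it can give service exactly $x_e/(1+\sqrt3)$.*

*Proof.* Propositions 7 and 8 show that every critical triple has $1/\alpha\le L+\gamma_L$, and $1/\alpha\le1+\sqrt3$ when $L=2$. Apply Lemmas 2 and 1. ∎

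**Corollary 4 (Prophet inequality).** *Suppose the edges arrive in a fixed order with independent nonnegative values, drawn from known distributions with finite means. An online algorithm earns at least $1/(L+\gamma_L)$ of the expected maximum-weight matching. On graphs it earns at least $(\sqrt3-1)/2$ of it.*

*Proof.* We use the standard reduction [6]. Let $x_e$ be the probability that the optimum contains $e$. Declare $e$ active when its value $v_e$ lies in its top $x_e$ quantile, breaking ties at random. The optimum earns at most $\mathbb E[v_e\mathbf 1_{e\text{ active}}]$ from $e$. Given activation, selection is independent of $v_e$ and has the probability stated in Theorem 3. Sum over the edges. ∎

*Running example (Thinning).* As $\varepsilon\to0$, give every side the weight $s=(\sqrt3-1)/2$. Then $s+s^2=1/2$ and $Z=1+4s+2s^2=1+\sqrt3$. Each side receives service $1/(2Z)$, and the diagonal is free with probability $1/Z$.

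### 3.3 Computation

Each online step inspects at most $L$ vertices. The preprocessing solves the convex program of Lemma 2 and samples from $\mu_w$. For graphs, [1] describes a polynomial-time approximate implementation based on sampling matchings [2]. For $L\ge3$, our guarantee is information-theoretic, and we do not claim polynomial-time preprocessing.

## 4 Bounding the Blocking Probability

Throughout this section, fix a critical triple $(\alpha,w,e_0)$ and put
$$
\tau=L-1+\frac1L .
$$
For vectors $y,z$ on edges, write
$$
\langle y,z\rangle=\sum_{f\cap g=\varnothing}y_fz_g,
$$
where the sum is over ordered pairs.

### 4.1 The Law around a Critical Edge

Let $\mathcal N$ be the set of edges meeting $e_0$, including $e_0$ itself. For a matching $N\subseteq\mathcal N$, let $\phi(N)$ be the probability that all vertices of $N$ are free, conditional on $e_0$ being free. Define
$$
\nu(N)=\frac{\Pr[M\cap\mathcal N=N]}{\alpha}.
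$$
If $V(N)$ is the vertex set of $N$, the numerator equals $w^NZ(H-e_0-V(N))/Z(H)$. Since $\alpha=Z(H-e_0)/Z(H)$, we get
$$
\nu(N)=w^N\phi(N),\qquad x_f=\sum_{N\ni f}\nu(N)\quad(f\in\mathcal N). \tag{3}
$$
In particular, $\nu(\varnothing)=1$. Put
$$
T=\sum_{N\ne\varnothing}\nu(N),\qquad X=\sum_{f\in\mathcal N}x_f,\qquad D=X-T=\sum_{N\ne\varnothing}(|N|-1)\,\nu(N).
$$
Then
$$
\frac1\alpha=1+T,\qquad X\le L. \tag{4}
$$
The union bound is the estimate $T\le X$, and $D$ measures its slack.

In the rest of this subsection and in Section 4.3, vectors are indexed by $\mathcal N$. Split $x=a+c$, where $a_f=\nu(\{f\})=w_f\phi(\{f\})$ is the mass on which $f$ blocks $e_0$ alone. Since $|N|\le2(|N|-1)$ for $|N|\ge2$,
$$
|c|=\sum_{|N|\ge2}|N|\,\nu(N)\le2D. \tag{5}
$$

**Lemma 5 (Disjoint neighbors overlap).** $\ \langle a,a\rangle\le2D+\langle c,c\rangle$.

*Proof.* Let $f,g\in\mathcal N$ be disjoint, and abbreviate $\phi_f=\phi(\{f\})$. The union bound gives
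$$
\phi(\{f,g\})\ge\phi_f+\phi_g-1=\phi_f\phi_g-(1-\phi_f)(1-\phi_g).
$$
Because $w_f\le x_f$, we have $0\le w_f(1-\phi_f)=w_f-a_f\le c_f$. Multiplying the display by $w_fw_g$ yields
$$
\nu(\{f,g\})\ge a_fa_g-c_fc_g .
$$
Sum over ordered disjoint pairs. The left side totals $2\sum_{|N|=2}\nu(N)\le2D$. ∎

The cap $w\le x$ is what controls the correlations here. If edges outside $\mathcal N$ often obstruct $f$, then $f$ can obtain its service only together with other members of $\mathcal N$.

### 4.2 Disjoint Pairs in a Heavy Fractional Matching

Füredi [7] proved that a fractional matching supported on pairwise intersecting edges has total weight at most $\tau$. We need a version that counts the disjoint pairs forced by additional weight.

**Lemma 6 (Disjoint pairs).** *Let $y$ be a fractional matching on nonempty edges of size at most $L$. If $Y=|y|\ge\tau$, then*
$$
\langle y,y\rangle\ge\Bigl(1-\frac1L\Bigr)\,Y\,(Y-\tau).
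$$

*Proof.* Let $d_v\le1$ be the weight of the edges containing $v$. For $u\ne v$, let $d_{uv}$ be the weight of the edges containing both. Put $Q=\sum_vd_v^2$, and let $I=Y^2-\langle y,y\rangle$ be the weight of the ordered intersecting pairs.

For every integer $0\le j\le L$, we have $\mathbf 1[j\ge1]\le j-j(j-1)/L$. Applying this to $j=|f\cap g|$ gives
$$
I\le Q-\frac1L\sum_{u\ne v}d_{uv}^2, \tag{6}
$$
where the sum is over ordered pairs.

Put $\sigma_f=\sum_{v\in f}d_v$. Then $\sum_fy_f\sigma_f=Q$, so $Q\le LY$. By Cauchy–Schwarz,
$$
\sum_{u\ne v}d_{uv}d_ud_v=\sum_fy_f\sigma_f^2-\sum_vd_v^3\ \ge\ \frac{Q^2}{Y}-\sum_vd_v^3 .
$$
Also $\sum_{u\ne v}d_u^2d_v^2=Q^2-\sum_vd_v^4$. Expanding $(d_{uv}-d_ud_v/L)^2\ge0$ and summing therefore gives
$$
\sum_{u\ne v}d_{uv}^2\ \ge\ \frac{2Q^2}{LY}-\frac{Q^2}{L^2}-\frac1{L^2}\sum_vd_v^2\,(2Ld_v-d_v^2).
$$
On $[0,1]$ we have $2Ld-d^2\le2L-1$. Substituting in (6),
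$$
I\le h(Q):=Q\Bigl(1+\frac{2L-1}{L^3}\Bigr)-\frac{Q^2}{L^2}\Bigl(\frac2Y-\frac1L\Bigr).
$$

The derivative $h'$ is affine and positive at zero. Since $Y\ge\tau$,
$$
h'(LY)=1+\frac{2L-1}{L^3}-\frac4L+\frac{2Y}{L^2}\ \ge\ 1-\frac2L+\frac1{L^3}>0 .
$$
Thus $h$ is increasing on $[0,LY]$, and
$$
I\le h(LY)=\frac{Y^2}{L}+Y\Bigl(L-2+\frac2L-\frac1{L^2}\Bigr)=\frac{Y^2}{L}+\Bigl(1-\frac1L\Bigr)\tau Y .
$$
Subtracting from $Y^2$ proves the claim. ∎

### 4.3 Hypergraphs

Applying Lemma 6 to $x$ itself gives a constant improvement. It cannot give the full one in this way, because a few neighbors that are disjoint from almost all others can dominate $\langle x,x\rangle$. Such neighbors rarely block $e_0$ alone. We therefore also apply the lemma to a second fractional matching, which counts each blocking event once and assigns little weight to these neighbors.

**Proposition 7 (Critical edges in hypergraphs).** *Every critical triple has $1/\alpha\le L+\gamma_L$.*

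*Proof.* If $T\le\tau$, then (4) gives $1/\alpha\le L+1/L\le L+\gamma_L$. Assume instead that $T=\tau+\eta$ with $\eta>0$. Then
$$
\tau<X\le L,\qquad D\le L-T=1-\frac1L-\eta<1. \tag{7}
$$

*The first bound.* Since $a=x-c$, we have $\langle a,a\rangle-\langle c,c\rangle=\langle x,x\rangle-2\langle x,c\rangle$. Lemma 5 and (5) give
$$
\langle x,x\rangle\le2D+2X|c|\le(4X+2)D .
$$
Lemma 6 now yields
$$
T=X-D\le X-\Bigl(1-\frac1L\Bigr)\frac{X(X-\tau)}{4X+2}.
$$
On $[\tau,L]$, the derivative of $X(X-\tau)/(4X+2)$ is
$$
\frac{X}{4X+2}+\frac{2(X-\tau)}{(4X+2)^2}<1 .
$$
The upper bound on $T$ is thus largest at $X=L$, where it equals $L-(L-1)^2/(L(4L+2))$. By (4), this proves the first bound in $\gamma_L$.

*The second bound.* Call $f\in\mathcal N$ *good* if $a_f\ge x_f/5$, and let $B$ be the set of the other edges of $\mathcal N$. Every $f\in B$ has $c_f>4x_f/5$. Hence, by (5) and (7),
$$
\omega:=\sum_{f\in B}w_f\le\sum_{f\in B}x_f\le\tfrac54|c|\le\tfrac52 .
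$$

We distribute the mass $\nu(N)$ of every nonempty $N$ among the edges of $N$. If $N$ contains a good edge, one good edge receives all of it. Otherwise the edges of $N$ share it equally. Let $b_f$ be the total received by $f$. By (3),
$$
a\le b\le x,\qquad |b|=T,
$$
so $b$ is a fractional matching.

We claim that $b\le5a$. For a good edge, $b_f\le x_f\le5a_f$. An edge $f\in B$ receives mass only from matchings $N\subseteq B$. Since $\phi(N)\le\phi(\{f\})$, each satisfies $\nu(N)\le a_fw^{N-f}$. The sum of $w^{N-f}$ over those with $|N|=j+1$ is at most $\omega^j/j!$. Therefore
$$
b_f\le a_f\sum_{j\ge0}\frac{\omega^j}{(j+1)!}\le a_f\,\frac{e^{5/2}-1}{5/2}\le5a_f ,
$$
which proves the claim.

Put $b'=b-a$. Then $0\le b'\le4a$ and $|b'|=\sum_{|N|\ge2}\nu(N)\le D$. Lemma 5, (5) and $D<1$ give $\langle a,a\rangle\le2D+4D^2\le6D$. Consequently
$$
\langle b,b\rangle=\langle a,a\rangle+2\langle b',a\rangle+\langle b',b'\rangle\le9\langle a,a\rangle+D^2\le55D .
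$$

On the other hand, $(1-1/L)T\ge(1-1/L)\tau\ge L-2$, so Lemma 6 gives $\langle b,b\rangle\ge(L-2)\eta$. Combining the two estimates with (7),
$$
(L-2)\eta\le55\Bigl(1-\frac1L-\eta\Bigr),\qquad\text{so}\qquad\eta\le\frac{55(L-1)}{L(L+53)} .
$$
Finally,
$$
\frac1\alpha=L+\frac1L+\eta\le L+\frac{56L-2}{L(L+53)}\le L+\frac{56}{L+53}. \qquad∎
$$

### 4.4 Graphs

In a graph, at most two edges block $e_0$ simultaneously. This lets us bound the overlap at each neighboring vertex separately.

**Proposition 8 (Critical edges in graphs).** *If $L=2$, every critical triple has $1/\alpha\le1+\sqrt3$.*

*Proof.* Adding a private vertex to each edge of size one changes no conflicts, so assume that all edges have size two. Write $e_0=\{u,v\}$ and $G=H-\{u,v\}$. Let $w_{km}$ be the total weight of the edges joining $k$ and $m$. For a vertex $k$ of $G$, let $W_k$ be its weighted degree in $G$. Let $\phi_k$ and $\phi_{kl}$ be the probabilities that $k$, respectively both $k$ and $l$, are free under the product law on $G$.

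*A correlation bound.* For every induced subgraph $J$ and every vertex $k$ of $J$, splitting $Z(J)$ according to the edge at $k$ gives
$$
\Pr\nolimits_J[k\text{ free}]^{-1}=1+\sum_{m\in J-k}w_{km}\Pr\nolimits_{J-k}[m\text{ free}]. \tag{8}
$$
Weighted degrees are at most one because $w\le x$. By (8), every vertex of every induced subgraph is free with probability at least $1/2$. Substituting this back into (8) gives $\phi_k\le1/(1+W_k/2)$. For $l\ne k$, identity (8) also gives $\Pr_{G-l}[k\text{ free}]\ge1/(1+W_k)$. Hence
$$
\phi_{kl}\ge\frac{\phi_l}{1+W_k}\ge\psi_k\phi_k\phi_l,\qquad \psi_k:=\frac{1+W_k/2}{1+W_k}. \tag{9}
$$

*The degree constraints.* For distinct vertices $k,l$ of $G$, put
$$
p_k=w_{uk}\phi_k,\qquad q_k=w_{vk}\phi_k,\qquad C_{kl}=w_{uk}w_{vl}\phi_{kl}.
$$
Let $r_k=\sum_{l\ne k}(C_{kl}+C_{lk})$ and $C=\sum_{k\ne l}C_{kl}$, so that $|r|=2C$. By (3),
$$
T=w_{uv}+|p|+|q|+C .
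$$
Also by (3), the fractional matching constraints at $u$ and $v$ read
$$
w_{uv}+|p|+C\le1,\qquad w_{uv}+|q|+C\le1. \tag{10}
$$
The constraint at $k$, together with $w\le x$, gives
$$
p_k+q_k+r_k+W_k\le1. \tag{11}
$$

*The overlap.* Put $\beta=\sqrt3-1$, so that $\beta+\beta^2/2=1$. Suppose that $T>1+\beta$. Then (10) implies $|p|>\beta$ and $|q|>\beta$. Scale $p$ and $q$ down to vectors $\bar p$ and $\bar q$ of total $\beta$, and put $s_k=\bar p_k+\bar q_k\le1$. By (9),
$$
r_k\ge\psi_k\sum_{l\ne k}(\bar p_k\bar q_l+\bar p_l\bar q_k)=\psi_k(\beta s_k-2\bar p_k\bar q_k)\ge\psi_ks_k\Bigl(\beta-\frac{s_k}2\Bigr). \tag{12}
$$

Let $s_k^*=\beta/(1+W_k/2)$. A direct calculation gives $\psi_k(\beta-s_k^*/2)=\beta/2$. The function $s\mapsto s+\psi_ks(\beta-s/2)$ is strictly increasing on $[0,1]$. If $s_k>s_k^*$, then (12) would give
$$
s_k+r_k+W_k>s_k^*\Bigl(1+\frac\beta2\Bigr)+W_k=\frac1{1+W_k/2}+W_k\ge1,
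$$
contradicting (11). Thus $s_k\le s_k^*$, and (12) yields $r_k\ge\beta s_k/2$.

Since $|s|=2\beta$, summing over $k$ gives $C\ge\beta^2/2$. Adding the two inequalities in (10) now shows
$$
T\le2-C\le2-\frac{\beta^2}2=1+\beta,
$$
a contradiction. Hence $T\le\sqrt3$, and (4) completes the proof. ∎

## 5 The Sharp Cost of Adversarial Order

### 5.1 Tight Dependence on the Bundle Size

Projective planes are the classical extremal examples for Füredi's bound. Placing one rare edge after such a plane shows that Theorem 3 loses only a vanishing term.

**Theorem 9 (Sharp denominator).** *If $L-1$ is a prime power, then*
$$
L+\frac1L\ \le\ \frac1{\alpha_L^*}\ \le\ L+\frac{56}{L+53}.
$$
*The left inequality holds even for schemes that know the order. If parallel edges are forbidden, it holds with $L$ in place of $L+1/L$.*

*Proof.* The right inequality is Theorem 3. For the left one, take a projective plane of order $L-1$. It has $L^2-L+1=L\tau$ lines of size $L$. Every point lies on $L$ lines, and every two lines meet.

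Give each line the value $(1-\varepsilon)/L$. Add a parallel copy of one line with value $\varepsilon$, and let it arrive last. At most one edge can be selected. An $\alpha$-selectable scheme therefore selects an original line with probability at least $\alpha(1-\varepsilon)\tau$. The activation of the last edge is independent of this event, so
$$
\alpha\le1-\alpha(1-\varepsilon)\tau .
$$
Letting $\varepsilon\to0$ gives $1/\alpha\ge1+\tau$.

Without the copy, give every line the value $1/L$. The lines before the last have total value $L-1$, so the same argument gives $\alpha\le1-\alpha(L-1)$. ∎

### 5.2 Product Laws versus Arbitrary Schemes

For graphs, the running example shows that our analysis is exact. A variant with parallel edges bounds what any other scheme can gain.

**Proposition 10 (Limits on graphs).**

*(a) A scheme that, on every graph, outputs a product law $\mu_w$ with service exactly $\alpha x$ has $\alpha\le(\sqrt3-1)/2$.*

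*(b) Every scheme for graphs with parallel edges has $\alpha\le1/(2+e^{-1/2})<0.3837$.*

*Proof.* (a) Use the running example with the diagonal last. The services determine the weights by the strict convexity in Lemma 2. By symmetry, the four sides have a common weight $s$. Let $w_0$ be the weight of the diagonal, so that $Z=1+w_0+4s+2s^2$.

Given that no side is selected, the diagonal is selected with probability $w_0/(1+w_0)$, which cannot exceed $\varepsilon$. Hence $\alpha Z=w_0/\varepsilon\le1/(1-\varepsilon)$. The service of a side then gives
$$
2(s+s^2)=(1-\varepsilon)\alpha Z\le1,
$$
so $s\le(\sqrt3-1)/2$. Therefore
$$
(1-\varepsilon)\alpha\le\frac{2(s+s^2)}{1+4s+2s^2}\le\frac1{1+\sqrt3},
$$
because the middle expression increases with $s$. Let $\varepsilon\to0$.

(b) Replace each side by $n$ parallel edges of value $(1-\varepsilon)/(2n)$. The four classes arrive in the order $uk,vl,ul,vk$, followed by the diagonal. Let $A_i$ be the event that an edge of the $i$th class is selected, so $\Pr[A_i]\ge\alpha(1-\varepsilon)/2$.

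A class contains an active edge with probability $\rho=1-(1-\frac{1-\varepsilon}{2n})^n$, independently of all earlier decisions. Thus
$$
\Pr[A_1\cup A_2]\ge(1-\rho)\Pr[A_1]+\Pr[A_2]\ge\frac{\alpha(1-\varepsilon)(2-\rho)}2 .
$$
The same bound holds for $A_3\cup A_4$. These two events are disjoint, and each blocks the diagonal. Hence $\alpha\le1-\alpha(1-\varepsilon)(2-\rho)$. Letting $n\to\infty$ and $\varepsilon\to0$ gives $\rho\to1-e^{-1/2}$, which proves the claim. ∎

Part (b) uses parallel edges, so it does not replace the bound $0.390$ of [11] for simple graphs. Table 1 collects the resulting denominators.

| $L$ | Union bound | Edge thinning | Lower bound for every scheme |
|---|---|---|---|
| 2 | 3 | 2.733 | 2.606 |
| 3 | 4 | 3.905 | 3.333 |
| 4 | 5 | 4.875 | 4.250 |
| 10 | 11 | 10.808 | 10.100 |
| 102 | 103 | 102.362 | 102.009 |

*Table 1. Values of $1/\alpha$. Guarantees are rounded up and lower bounds are rounded down.*

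## 6 Conclusion

For independent requests, the $+1$ in the benchmark $1/(L+1)$ is almost entirely an artifact of the union bound. Omitting requests until service is order-invariant makes disjoint blocking edges coincide. What remains is essentially an intersecting family, whose weight is limited by Füredi's bound. The optimal denominator is therefore $L+\Theta(1/L)$ whenever $L-1$ is a prime power, and general graphs admit selectability $(\sqrt3-1)/2$. The coefficient of $1/L$, the exact constant for graphs, the optimum when no projective plane exists, and polynomial-time preprocessing for $L\ge3$ remain open.
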